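\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Orders of asymptotic functions]
{A sharp relation for the orders of asymptotic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\begin{abstract}
Let $f$ be an entire function of finite lower order $\lambda$. Let $\phi_1,\phi_2,\dots$ be two or more distinct entire functions of orders $\sigma_1\le\sigma_2\le\dots<1/2$, such that each difference $f-\phi_j$ tends to zero along some path to infinity. The paths may cross one another arbitrarily. It is shown that
$$
\frac1\lambda+\sum_{j\ge2}\min\Big\{\frac1\lambda,\ \frac1{\sigma_j}-2\Big\}\le2,
$$
and that every finite or infinite sequence of orders obeying this inequality occurs. In particular, the number of asymptotic functions of order at most $\sigma<1/2$ is finite, and its exact maximum is found. It also follows that Denjoy's theorem of 1907 on asymptotic functions along rays is true for arbitrary paths.
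\end{abstract}

\maketitle

\section{Introduction and formulation of the result}

By the Denjoy--Carleman--Ahlfors theorem, an entire function of order $\rho$ has at most $2\rho$ finite asymptotic values. The corresponding problem for slowly growing functions in place of constants is just as old. An entire function $\phi$ is called an \emph{asymptotic function} of an entire function $f$ if $f-\phi\to0$ along a path tending to infinity. One assumes that $\phi$ has order less than $1/2$, so that by Wiman's theorem the path determines $\phi$. The problem is to find how many such functions $f$ can have (see \cite{den}, \cite[Problem 2.3]{hl}).

Denjoy \cite{den} obtained the bound $2\rho$ when the paths are rays and the asymptotic functions have order less than $1/(2+1/\rho)$. For arbitrary paths the same bound was proved by Somorjai \cite{so} for orders less than $1/30$, and by Fenton \cite{fe} for orders less than $1/4$; see also \cite{hr}. Hinkkanen, Miles and Rossi \cite{hmr} admit all orders less than $1/2$ under additional hypotheses, for example that the paths are equally spaced rays. For arbitrary paths and orders close to $1/2$, to our knowledge, no bound of any kind was known, and even finiteness was open. The difficulty is that the paths can cross infinitely often. They then have no cyclic order and do not divide the plane into domains which could be studied one at a time.

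The following theorem describes all possible collections of orders. We put $1/0=\infty$.

\begin{theorem}\label{main}
Let $2\le n\le\infty$ and $0\le\lambda<\infty$, and let $\sigma_1\le\sigma_2\le\cdots$ be $n$ numbers in $[0,1/2)$. If an entire function $f$ of lower order $\lambda$ has distinct asymptotic functions $\phi_j$ of orders $\sigma_j$, then
\begin{equation}\label{rel}
\frac1\lambda+\sum_{j=2}^n\min\Big\{\frac1\lambda,\ \frac1{\sigma_j}-2\Big\}\le2 .
\end{equation}
Conversely, if \eqref{rel} holds, then some entire function of order and lower order $\lambda$ has distinct asymptotic functions of orders $\sigma_j$, the paths being rays.
\end{theorem}

Thus, for $1/2<\lambda<\infty$, the largest possible number of asymptotic functions of order at most $\sigma<1/2$ is
$$
1+\Big\lfloor\Big(2-\frac1\lambda\Big)\max\Big\{\lambda,\ \frac{\sigma}{1-2\sigma}\Big\}\Big\rfloor .
$$
This equals $\lfloor2\lambda\rfloor$ when $\sigma\le1/(2+1/\lambda)$, which frees Denjoy's theorem from the restriction to rays. The set of all asymptotic functions of order less than $1/2$ is at most countable and satisfies $\sum(1/2-\sigma_j)<\infty$. It can be infinite for every $\lambda>1/2$.

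One feature of our proof, the free selection on each circle, follows the paper of Dubinin and Vuorinen \cite{dv} on harmonic measure, which builds on an idea of Krzy\.z. They extend the given domains across their boundaries and apply a sharp extremal decomposition inequality on each circle $|z|=r$, with poles selected anew on that circle. The arithmetic-geometric mean inequality makes the result additive, and it is then integrated in $r$. No continuity is required between the selections on different circles, and this is what one needs for crossing paths. Our extended domains overlap, so the inequality for inner radii used in \cite{dv} does not apply to them. Its place is taken by Lemma \ref{circle}, in which the object selected on each circle is a flag of linear combinations of functions.

Several other tools are borrowed. The use of limits of normalized subharmonic functions follows Eremenko and Sodin \cite{es}, and \eqref{lap} below is a higher rank relative of their potential-theoretic second main theorem. Wirtinger's inequality is used as by Carleman and in \cite{acf}. The minimization over weighted flags imitates the Harder--Narasimhan filtration \cite{hn}, and sup-convolution comes from the theory of viscosity solutions \cite{cil}.

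\section{Proof of Theorem \ref{main}}

We begin with \eqref{rel}, for which it suffices to consider finite $n$. After a small perturbation and removal of loops, we may assume that $f-\phi_j\to0$ along a simple, locally finite polygonal line $\gamma_j$ from $0$ to $\infty$. Put $\gamma=\bigcup\gamma_j$ and $K=n+1$. Fix numbers $\alpha_1\le\dots\le\alpha_n<1/2$ with $\alpha_j>\sigma_j$, and a sequence of radii $r\to\infty$ along which
$$
\log^+\log^+M(4^Kr,f)\le(\lambda+o(1))\log r ,
$$
where $M$ is the maximum modulus. For a Borel set $D$ let
$$
d(D)=\liminf\frac1{\pi\log r}\iint_{D\cap\{1<|z|<r\}}\frac{dA}{|z|^2},
$$
where $dA$ is area and $r$ runs through our sequence. The sum of $d$ over disjoint sets is at most $2$. Constants denoted by $C$ do not depend on $r$.

Let $\Omega$ be a domain with piecewise smooth boundary which contains no circle $|z|=y$, and let $\theta(y)$ be the angular measure of its intersection with this circle. Carleman's estimate \cite[Theorem III.67 and its corollary]{ts} states that, for $z\in\Omega$ and $x>2|z|$, the harmonic measure at $z$ of the circle $|\zeta|=2x$ in $\Omega\cap\{|\zeta|<2x\}$ is at most an absolute constant times
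$$
\exp\Big(-\pi\int_{2|z|}^{x}\frac{dy}{y\theta(y)}\Big)\le\Big(\frac{2|z|}{x}\Big)^{1/2}.
$$
Hence for $0\le a<1/2$ the integral $h(z)$ of $1+|\zeta|^a$ against the harmonic measure of $\Omega$ is at most $C_a(1+|z|^a)$. Suppose that $F$ is holomorphic on $\overline\Omega$ and $\log|F|\le C_0(1+|z|^a)$ on $\partial\Omega$. Applying Carleman's estimate to $(\log|F|-C_0h)^+$, we get an alternative. Either
\begin{equation}\label{small}
\log|F|\le C_0C_a(1+|z|^a)\quad\text{in }\Omega,
\end{equation}
or $\Omega$ is unbounded and, as $x\to\infty$,
\begin{equation}\label{big}
\log\log\sup_{\Omega\cap\{|z|=2x\}}|F|\ge\pi\int_{x_0}^x\frac{dy}{y\theta(y)}-O(1)\ge\frac12\log x-O(1).
\end{equation}

Take $F=f$ and $a=\alpha_n$, and call a component $\Omega$ of $\mathbb C\setminus\gamma$ a \emph{tract} if \eqref{big} holds. Outside the tracts $\log|f|\le C(1+|z|^{\alpha_n})$. At least one tract exists. Otherwise the alternative with $a=0$ in $\mathbb C\setminus\gamma_j$ would show that every $f-\phi_j$ is bounded, hence zero, although $\phi_1\ne\phi_2$. By \eqref{big} and the Cauchy--Schwarz inequality, each tract satisfies
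\begin{equation}\label{tract}
d(\Omega)\ge1/\lambda .
\end{equation}
So $\lambda>0$, and there are finitely many tracts $\Omega_1,\dots,\Omega_q$.

In each $\Omega_k$ choose a simple polygonal line $\beta_k$ going to infinity, so that these lines start on a common circle and otherwise lie outside it. They divide the exterior of the circle into domains $\Sigma_1,\dots,\Sigma_q$. Each $\gamma_j$ eventually stays in one of them, and this divides the indices $j$ into at most $q$ \emph{classes}. Let $A_j$ be a branch of $\arg z$ in $\mathbb C\setminus\gamma_j$, all these branches being chosen to agree in $\Omega_1$.

Let $i<j$ belong to the class of $\Sigma_k$, and put $D_{ij}=\{A_i\ne A_j\}$. This is a union of components of $\mathbb C\setminus(\gamma_i\cup\gamma_j)$. A point of large modulus outside $\Sigma_k$ can be joined to $\beta_1$ by a curve which avoids $\Sigma_k$ and stays far from the origin, and so avoids $\gamma_i\cup\gamma_j$. Therefore $D_{ij}\setminus\Sigma_k$ is bounded. Since $A_i-A_j$ is constant in each tract and $\beta_l\cap\Sigma_k=\emptyset$ for all $l$, the set $D_{ij}$ meets no tract. Thus \eqref{big} is impossible for $f$ in its components, and \eqref{small} gives
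\begin{equation}\label{between}
\log|f|\le C(1+|z|^{\alpha_j})\quad\text{on }D_{ij}\cup\gamma_i\cup\gamma_j .
\end{equation}

For such $i,j$ the function $\phi_j-\phi_i$ is transcendental. Indeed, suppose that it is a polynomial. Then $\gamma_i\cap\gamma_j$ is bounded, and the tails of the two paths divide the exterior of a large circle into two domains. In each of them $A_i-A_j$ is constant near infinity. The two constants differ, because $A_i$ jumps across $\gamma_i$. So one of the domains lies in $D_{ij}$ near infinity. There $(f-\phi_i)/(\phi_j-\phi_i)$ is bounded, by \eqref{between} and the alternative with $a=0$. It tends to $0$ along one side and to $1$ along the other, contrary to Lindel\"of's theorem.

We now extend the picture to the covering $z=w^K$. Put $R=r^{1/K}$ and
$$
S_j=\{|z|^{1/K}e^{iA_j(z)/K}:z\notin\gamma_j\},\qquad g_j(w)=(f-\phi_j)(w^K).
$$
Every $z\notin\gamma_j$ has exactly one preimage in $S_j$, and $|g_j|<B$ on $\partial S_j$ for some constant $B$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $[0,B]$ and $\chi=1$ on $[2B,\infty)$. The function $\chi(|g_j|)g_j\mathbf 1_{S_j}$ is smooth and differs from $g_j\mathbf 1_{S_j}$ by at most $2B$. The squared modulus of its $\bar\partial$-derivative is at most $C\Delta\log(1+|g_j|^2)$. By Jensen's formula and the choice of $r$, the integral of this over $|w|<2R$ is at most $R^C$. Subtracting the Cauchy transform over this disk of the $\bar\partial$-derivative, we obtain a function $G_j$, depending on $R$ and holomorphic in $|w|<2R$, with
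\begin{equation}\label{dbar}
\iint_{|w|<2R}|G_j-g_j\mathbf 1_{S_j}|\,dA\le R^C .
\end{equation}
Outside a set $X_R$ of area at most $n/R$ all these integrands are at most $R^{C+1}$.

For $v\in\mathbb Q^n$ put $G_v=\sum v_jG_j$. By a diagonal argument we thin out the sequence of radii so that $\log^+M(R^{1/k},G_v)/\log R$ has a limit in $[0,\infty]$ for all $v$ and all $k\in\mathbb N$. From now on $d$ refers to this subsequence; \eqref{tract} remains true. Call $v$ \emph{degenerate} if the limit is finite for some $k$. The degenerate vectors form a subspace.

Let again $i<j$ be in one class. On $S_i\cap S_j$ we have $g_i-g_j=(\phi_j-\phi_i)(w^K)$. If $w$ lies in exactly one of $S_i,S_j$, then \eqref{between} applies at $w^K$. Hence \eqref{dbar} and the mean value property give
\begin{equation}\label{growth}
\log M(x,G_i-G_j)\le C(x^{K\alpha_j}+\log R),\qquad1\le x\le R .
\end{equation}
In the same way, $\sum_{\omega^K=1}(G_i-G_j)(\omega w)$ differs from the transcendental function $(\phi_j-\phi_i)(w^K)$ by at most $R^C$ in $|w|\le R$. So the difference $e_i-e_j$ of the coordinate vectors is not degenerate.

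We shall apply the following theorem, which is proved in Section 3.

\begin{theorem}\label{linear}
Let $V$ be a vector space over $\mathbb Q$ with basis $v^1,\dots,v^N$, and let $0<\mu_1\le\dots\le\mu_N$. Let $Z$ be a Borel map from $\mathbb C$ to a finite set of subspaces of $V$. Assume that on each circle $|w|=x>0$ the set $\{Z=V\}$ has angular measure at least $c$, where $c>0$ is fixed. Suppose that for a sequence $R\to\infty$ we are given sets $X_R$ with area tending to zero, and $\mathbb Q$-linear maps $v\mapsto G_v=G_v^R$ from $V$ to the functions holomorphic in $|w|\le R$, such that
\begin{itemize}
\item[(a)] $\log M(R^\varepsilon,G_v)/\log R\to\infty$ for all $v\ne0$ and $0<\varepsilon<1$;
\item[(b)] $\log M(R,G_{v^k})\le CR^{\mu_k}$ for $k=1,\dots,N$;
\item[(c)] $|G_v(w)|\le R^{C_v}$ whenever $|w|\le R$, $w\notin X_R$ and $v\in Z(w)$.
\end{itemize}
Then
$$
\liminf\frac1{\log R}\iint_{1<|w|<R}\codim Z(w)\,\frac{dA}{|w|^2}\ge\sum_{k=1}^N\frac\pi{\mu_k}.
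$$
\end{theorem}

In the variable $z=w^K$ the expression under the lower limit is
\begin{equation}\label{change}
\frac1{K\log R^K}\iint_{1<|z|<R^K}\ \sum_{w^K=z}\codim Z(w)\,\frac{dA}{|z|^2}.
\end{equation}
For a set $I$ of indices, let $V_I$ consist of the vectors in $\mathbb Q^n$ which are supported in $I$ and have coordinate sum zero. Put $I(w)=\{j\in I:w\in S_j\}$. For $z\notin\gamma$ the sets $I(w)$, $w^K=z$, partition $I$. On each circle $I(w)$ is empty on a set of angular measure at least $2\pi/K$. By the definition of $X_R$, the estimate in (c) holds for $v\in V_{I\setminus I(w)}$.

Fix a class $J$ with at least two elements. We claim that $V_J$ contains no degenerate vector except $0$. Otherwise choose one, $v^*$, with minimal support $I$. Then $|I|\ge3$, and every degenerate vector in $V_I$ is a multiple of $v^*$. Let $V$ be a complement of $\mathbb Qv^*$ in $V_I$, of dimension $N=|I|-2$. Let $Z(w)$ be the projection of $V_{I\setminus I(w)}$ to $V$ along $v^*$. Its codimension is $0$ if $I(w)=\emptyset$, and $N$ if $I(w)=I$. In the other cases it is $|I(w)|-1$, since $v^*\notin V_{I\setminus I(w)}$. So the sum in \eqref{change} is at most $N$ for $z\notin\gamma$.

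Choose $k$ with $\log^+M(R^{1/k},G_{v^*})=O(\log R)$. By \eqref{growth}, Theorem \ref{linear} applies with $R^{1/k}$ in place of $R$ and with all the exponents equal to $K\alpha_n$. It gives $2N\ge N/\alpha_n$, which is false. This proves the claim.

We can therefore apply Theorem \ref{linear} to $V=V_J$ and $Z(w)=V_{J\setminus J(w)}$, with $N=|J|-1$. As a basis we take the vectors $e_i-e_j$, where $i=\min J$ and $j\in J\setminus\{i\}$, with the exponents $K\alpha_j$. Let $D_J$ be the union of the sets $D_{jj'}$ over all pairs in $J$. The sum in \eqref{change} equals $N$ outside $D_J\cup\gamma$, and it is at most $|J|=N+1$ on $D_J\setminus\gamma$. Hence
$$
d(D_J)\ge\sum_{j\in J,\ j\ne\min J}\Big(\frac1{\alpha_j}-2\Big).
$$
Near infinity the sets $D_J$ and the tracts are pairwise disjoint. We add these inequalities and \eqref{tract}, and let $\alpha_j\to\sigma_j$. The result is
$$
\frac q\lambda+\sum_J\ \sum_{j\in J,\ j\ne\min J}\Big(\frac1{\sigma_j}-2\Big)\le2 .
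$$
At most $q$ indices are missing from the double sum, and the index $1$ is among them. This proves \eqref{rel}.

\medskip

Now assume that \eqref{rel} holds, so that $\lambda>1/2$. For $\nu>0$ we use the Mittag-Leffler function
$$
E_\nu(z)=\frac1\nu\sum_{k\ge0}\frac{z^k}{\Gamma(2+k/\nu)}
=\frac1{2\pi i\nu}\int\frac{e^\zeta\zeta^{-2}\,d\zeta}{1-z\zeta^{-1/\nu}},
$$
which has order $\nu$. The integral is taken over a Hankel contour outside $|\zeta|=|z|^\nu$. Write $P_\nu(x,\theta)=e^\zeta/\zeta$ with $\zeta=x^\nu e^{i\nu\theta}$. Fix $\theta$, and move the contour to an arc of the unit circle and two rays in the left half-plane which miss the poles. The residue theorem gives
\begin{equation}\label{ml}
E_\nu(xe^{i\theta})=\sum_{m\in\mathbb Z:\ |\theta+2\pi m|<\pi/(2\nu)}P_\nu(x,\theta+2\pi m)+o(1),\qquad x\to\infty .
\end{equation}

Define
$$
\theta_1=\frac\pi{2\lambda},\qquad
\theta_j=\theta_{j-1}+\pi\min\Big\{\frac1\lambda,\frac1{\sigma_j}-2\Big\}.
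$$
By \eqref{rel}, $\theta_j\le2\pi-\pi/(2\lambda)$. The minimum equals $1/\lambda$ exactly for $2\le j\le p$, where $p\ge1$ is finite. We define entire functions $\psi_j$ of order $\sigma_j$, and functions $b_j(xe^{i\theta})$ for $x>1$, $0<\theta<2\pi$.

For $j\le p$ put $\tau_j=(j-1)\pi/\lambda$ and take any $\psi_j\not\equiv0$ of order $\sigma_j$. Let $b_j=\psi_j$ for $\theta>\tau_j$, and $b_j=0$ for $\theta<\tau_j$. For $j>p$ put
$$
c_j=\theta_{j-1}+\frac\pi{2\sigma_j},\qquad
\psi_j(z)=E_{\sigma_j}(ze^{-ic_j}),\qquad
b_j=P_{\sigma_j}(x,\theta-c_j).
$$
On the ray $\theta=\theta_k$ we then have
\begin{equation}\label{rays}
b_j-\psi_j\to0\quad(j\le k),\qquad |b_j|\le1,\ \ b_j\to0\quad(j>k).
\end{equation}
For $j\le p$ this is clear. For $p<j\le k$ it follows from \eqref{ml}, because $|\theta_k+2\pi m-c_j|<\pi/(2\sigma_j)$ means $\theta_{j-1}<\theta_k+2\pi m<\theta_j+2\pi$, that is, $m=0$. For $j>\max\{p,k\}$ it follows from $\pi/2\le\sigma_j(c_j-\theta_k)<3\pi/2$.

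We have $|b_j|\le C_je^{\sqrt x}$ with $C_j\ge1$. Choose successively $0<\varepsilon_j<2^{-j}/C_j$ so that the functions $\phi_k=\sum_{j\le k}\varepsilon_j\psi_j$ are distinct and have orders $\sigma_k$. At each step only finitely many values are excluded. Put $b=\sum\varepsilon_jb_j$ for $|z|>1$, and $b=0$ for $|z|<1$. By \eqref{rays}, $b-\phi_k\to0$ on the ray $\theta_k$.

The function $b$ is holomorphic off the contour $\Lambda$ formed by the unit circle and the rays $\{xe^{i\tau_j}:x\ge1\}$, $j\le p$. Its jump $[b]$ across $\Lambda$ is piecewise analytic and is $O(e^{\sqrt{|z|}})$. Put
$$
g(z)=c+\sum_{j\le p}E_\lambda(ze^{-i\tau_j}).
$$
If the constant $c$ is large, \eqref{ml} shows that $\operatorname{Re}g(z)\ge E_\lambda(|z|)$ on $\Lambda$. So $[b]/g$ is integrable, and we can define
$$
I(z)=\frac1{2\pi i}\int_\Lambda\frac{[b](\zeta)\,d\zeta}{g(\zeta)(\zeta-z)},\qquad f=b-gI+E_\lambda .
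$$
By the Sokhotski--Plemelj formula $f$ has no jump. Its singularities at the vertices of $\Lambda$ are at most logarithmic, hence removable. Thus $f$ is entire.

Since $|I(z)|\le C/\operatorname{dist}(z,\Lambda)$, averaging $\log^+|f|$ over unit disks shows that $f$ has order at most $\lambda$. On the ray $\theta=\pi/(4\lambda)$ we have $f\sim E_\lambda$, so the lower order is at least $\lambda$. Finally, each ray $\theta_k$ makes an angle of at least $\pi/(2\lambda)$ with every ray $\tau_j$. On it $g$ is bounded, $I\to0$ and $E_\lambda\to0$, whence $f-\phi_k\to0$. This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{linear}}

All vector spaces in this section are over $\mathbb Q$. A \emph{flag} in a space $Y$ of dimension $d$ is a chain $0=Y_0\subset\dots\subset Y_d=Y$ with $\dim Y_j=j$. There are only countably many vectors, bases and flags, so null sets depending on them can be discarded simultaneously. We start with the decomposition inequality for a single circle, cut open to an interval.

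\begin{lemma}\label{circle}
Let $Z(\theta)$, $\theta\in\mathbb R$, be a measurable family of subspaces of $Y$, equal to $Y$ outside a bounded interval, and let $\eta>0$. Then there are a flag $(Y_j)$ and numbers $0<m_1\le\dots\le m_d$ such that the set $\mathcal A_j=\{\theta:Z(\theta)\cap Y_j\subset Y_{j-1}\}$ contains no interval longer than $m_j$, and
$$
\sum_{j=1}^dm_j\le\int\codim Z(\theta)\,d\theta+2d\eta .
$$
\end{lemma}

\begin{proof}
Let $l_j$ be the supremum of the lengths of the intervals in $\mathcal A_j$. Given $Y_{j-1}$, choose $Y_j$ so that $l_j$ is within $\eta$ of its infimum over all choices. Put $m_j=\eta+\max_{i\le j}l_i$.

Consider a maximal run $a<j\le b$ on which $m_j$ is constant, so that $m_j=\eta+l_{a+1}$. Let $\rho(\theta)$ be the codimension of $Z'(\theta)=(Z(\theta)\cap Y_b)+Y_a$ in $Y_b$. It equals the number of $j$ in the run with $\theta\in\mathcal A_j$. Take $m>(b-a)^{-1}\int\rho$. Averaging over $x\in(0,m)$, we find $x$ with $\sum_{i\in\mathbb Z}\rho(x+im)<b-a$. Then some $y\in Y_b\setminus Y_a$ belongs to all the subspaces $Z'(x+im)$.

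For the choice $Y_{a+1}=Y_a+\mathbb Qy$, the set $\mathcal A_{a+1}$ would miss the progression $x+m\mathbb Z$. Hence $l_{a+1}\le m+\eta$, and so
$$
\sum_{a<j\le b}m_j\le\int\rho+2(b-a)\eta .
$$
It remains to add over the runs, for which the functions $\rho$ add up to $\codim Z$.
\end{proof}

Next we integrate over the radius. A family of nonnegative functions $U_v$, $v\in V$, will be called \emph{ultrametric} if $U_0=0$ and
$$
U_{av+a'v'}\le\max\{U_v,U_{v'}\},\qquad a,a'\in\mathbb Q .
$$
The sets $\{v:U_v(w)\le h\}$, $h\ge0$, then form a chain of subspaces. For such a family of subharmonic functions put
$$
B_W(t)=\max_{v\in W}\max_{|w|=e^t}U_v(w),\qquad s_k(t)=\min_{\dim W=k}B_W(t),
$$
$$
L(t)=\int_0^{2\pi}\codim\{v:U_v(e^{t+i\theta})=0\}\,d\theta .
$$
The maxima over a circle also satisfy the ultrametric inequality. Hence, for each $t$, all the minima $s_k(t)$ are attained on one flag.

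\begin{lemma}\label{integ}
Let $\tau>0$, let $\mu_1,\dots,\mu_N>0$, where $N=\dim V$, and put $S=\sum1/\mu_k$. Let $(U_v)$ be an ultrametric family of subharmonic functions in $|w|<e^{\tau+2}$ with $s_1(-1)>0$. Suppose that for almost every $t\in(-1,\tau)$ the $U_v$ have a common zero on $|w|=e^t$. Then
\begin{equation}\label{intineq}
\sum_{k=1}^N\frac1{\mu_k^2}\log\frac{s_k(\tau+1)}{s_k(-1)}\ge2S\tau-\frac1\pi\int_0^\tau L(t)\,dt-C,
\end{equation}
where $C$ depends only on $\mu_1,\dots,\mu_N$.
\end{lemma}

\begin{proof}
Put $\delta=s_1(-1)/2$ and
$$
U_v^\varepsilon(w)=\Big(\sup_{|w'|\le e^{\tau+3/2}}\Big(U_v(w')-\frac{|w-w'|^2}\varepsilon\Big)-\delta\Big)^+ .
$$
This family is ultrametric. For small $\varepsilon$, in the disk $|w|<e^{\tau+5/4}$ its members are subharmonic, and they are bounded and Lipschitz uniformly in $v$. Moreover $U_v^\varepsilon+|w|^2/\varepsilon$ is convex. As $\varepsilon\downarrow0$, the supremum decreases to $U_v(w)$ by upper semicontinuity. So at each point the subspace $\{v:U_v=0\}$ is contained in $\{v:U_v^\varepsilon=0\}$ for small $\varepsilon$. Thus
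$$
\lim\int_0^\tau L^\varepsilon\le\int_0^\tau L,\qquad
\lim s_k^\varepsilon(\tau+1)\le s_k(\tau+1),\qquad
s_k^\varepsilon(-1)\ge\tfrac12s_k(-1).
$$
Also, the set $\mathcal B$ of those $t\in(-1,\tau)$ for which the new family has no common zero on $|w|=e^t$ has measure at most $1/2$ for small $\varepsilon$. It suffices to prove \eqref{intineq} for such a family, and we drop the index $\varepsilon$.

For a subspace $W$ put
$$
Q_W(w)=\int_0^\infty2h\,\codim_W\{v\in W:U_v(w)\le h\}\,dh .
$$
Call a basis $\mathcal V$ of $W$ \emph{adapted} at $w$ if each subspace in this integral is spanned by a part of $\mathcal V$. Every basis satisfies $Q_W\le\sum_{v\in\mathcal V}U_v^2$, with equality where it is adapted. For a flag $(W_k)$ define the Lipschitz functions
$$
H_k=\min\{U_v:v\in W_k\setminus W_{k-1}\}.
$$
The codimension in the integral for $Q_{W_k}$ is the number of $j\le k$ with $H_j>h$. So at each point $H_1,\dots,H_k$ are a permutation of the values $U_v$ on an adapted basis $\mathcal V$ of $W_k$. Two Lipschitz functions have equal gradients almost everywhere on the set where they agree. Therefore
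$$
Q_{W_k}=\sum_{j\le k}H_j^2,\qquad
q_{W_k}:=\sum_{j\le k}|\nabla H_j|^2=\sum_{v\in\mathcal V}|\nabla U_v|^2\quad\text{a.e.}
$$
In particular $q_W$ depends only on $W$, and $q_W\ge|\nabla U_v|^2$ for $v\in W$.

We claim that, as distributions,
\begin{equation}\label{lap}
\Delta Q_W\ge2q_W .
\end{equation}
There is a number $A$ such that $\sum_{v\in\mathcal V}U_v^2+A|w|^2$ is convex for every basis $\mathcal V$. Any two chains of subspaces of a finite-dimensional space have a common adapted basis. Using a basis adapted at both ends of a segment, we see that $Q_W+A|w|^2$ is convex as well.

By Alexandrov's theorem \cite[Section 6.4]{eg}, a convex function has a second order Taylor expansion almost everywhere, whose Hessian is the density of the absolutely continuous part of its distributional Hessian. The singular part is nonnegative. At almost every point of the set where $\mathcal V$ is adapted, this set has density one, so the expansions of $Q_W$ and $\sum_{v\in\mathcal V}U_v^2$ coincide. At almost all such points the pointwise Laplacian of $Q_W$ is
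$$
\sum_{v\in\mathcal V}(2U_v\Delta U_v+2|\nabla U_v|^2)\ge2q_W .
$$
This proves \eqref{lap}.

From now on derivatives refer to the coordinates $(t,\theta)$, $w=e^{t+i\theta}$, in which \eqref{lap} keeps its form. Let $F_W(t)$ be the left derivative of the convex nondecreasing function $\frac12\int_0^{2\pi}Q_W\,d\theta$. Then $F_W$ is nonnegative and nondecreasing, and $F_W'\ge\int q_W\,d\theta$ almost everywhere. For $t\notin\mathcal B$ each $U_v$ vanishes somewhere on the circle, so $\int q_W\,d\theta\ge(2/\pi)B_W(t)^2$ for almost all such $t$. Together with convexity this gives
\begin{equation}\label{flux}
F_W(0)\ge\frac1\pi B_W(-1)^2,\qquad F_W(\tau)\le\pi NB_W(\tau+1)^2 .
\end{equation}

Fix $b\in(1,2]$ and $0<\beta<(\log b)/(b-1)$. A \emph{weighted flag} $x$ is a flag $(W_k)$ in $V$ together with integer powers $c_1\ge\dots\ge c_N$ of $b$. With $c_{N+1}=0$, put
$$
\Phi_x(t)=\sum_{k=1}^N(c_k-c_{k+1})F_{W_k}(t)-\sum_{k=1}^N\frac{\log c_k}{\mu_k^2},\qquad\Phi=\inf_x\Phi_x .
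$$
These functions are nondecreasing. We have
\begin{equation}\label{ends}
\Phi(\tau)\le2\sum_k\frac{\log s_k(\tau+1)}{\mu_k^2}+C,\qquad
\Phi(0)\ge2\sum_k\frac{\log s_k(-1)}{\mu_k^2}-C,
\end{equation}
with $C$ depending only on the $\mu_k$. For the first inequality, use \eqref{flux} with a flag realizing the $s_k(\tau+1)$ and with the largest powers $c_k\le s_k(\tau+1)^{-2}$. For the second, \eqref{flux} shows that the first sum in $\Phi_x(0)$ is at least $c_ks_k(-1)^2/\pi$ for each $k$, hence at least the mean of these numbers. One then uses that $y/(\pi N)-\mu_k^{-2}\log y$ is bounded below for $y>0$.

Enumerate the weighted flags, and let $\Phi^p$ be the minimum of $\Phi_x$ over the first $p$ of them. Fix $t\in(0,\tau)\setminus\mathcal B$ outside a null set, and let $x$ realize $\Phi^p(t)$. Then
\begin{equation}\label{deriv}
(\Phi^p)'(t)\ge\sum_k(c_k-c_{k+1})\int q_{W_k}\,d\theta=\sum_kc_k\int|\nabla H_k|^2\,d\theta .
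\end{equation}
Call a maximal run $k_0<k\le k_1$ of equal weights a \emph{block}. Neither $\Phi_x$ nor the right side of \eqref{deriv} depends on the subspaces $W_k$ with $k_0<k<k_1$, so we are free to select them on our circle.

Cut the circle at a common zero. Apply Lemma \ref{circle} to $Y=W_{k_1}/W_{k_0}$ and to the images in $Y$ of the subspaces $\{v\in W_{k_1}:U_v=0\}$, extended by $Y$ outside the interval. The sets $\mathcal A_j$ become the sets $\{H_k>0\}$. Doing this in every block, we obtain numbers $m_k>0$, nondecreasing in each block, such that $\{H_k>0\}$ consists of arcs of length at most $m_k$, and
$$
\sum_{k=1}^Nm_k\le L(t)+1/p .
$$
Put $y_k=F_{W_k}(t)-F_{W_{k-1}}(t)=\int H_k\,\partial_tH_k\,d\theta$. Wirtinger's inequality on these arcs gives
$$
\int|\nabla H_k|^2\,d\theta\ge\int\Big((\partial_tH_k)^2+\frac{\pi^2}{m_k^2}H_k^2\Big)d\theta\ge\frac{2\pi}{m_k}\,y_k .
$$

If the weights $c_{k_0+1},\dots,c_k$ at the beginning of a block are multiplied by $b$, we still have a weighted flag. Hence
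$$
\sum_{k_0<i\le k}\Big((b-1)c_iy_i-\frac{\log b}{\mu_i^2}\Big)\ge\Phi(t)-\Phi^p(t).
$$
The right side tends to zero as $p\to\infty$. So for large $p$ all the partial sums $\sum_{k_0<i\le k}(c_iy_i-\beta\mu_i^{-2})$ are nonnegative. Since $1/m_k$ does not increase in a block, summation by parts and the arithmetic-geometric mean inequality yield
$$
(\Phi^p)'(t)\ge2\beta\sum_k\frac\pi{m_k\mu_k^2}
\ge2\beta\sum_k\Big(\frac2{\mu_k}-\frac{m_k}\pi\Big)
\ge2\beta\Big(2S-\frac{L(t)+1/p}\pi\Big).
$$
The derivatives $(\Phi^p)'$ are nonnegative, so integration and Fatou's lemma give
$$
\Phi(\tau)-\Phi(0)\ge2\beta\Big(2S\Big(\tau-\frac12\Big)-\frac1\pi\int_0^\tau L\,dt\Big).
$$
We insert \eqref{ends} and let $b\to1$, $\beta\to1$. This proves \eqref{intineq}.
\end{proof}

We now deduce Theorem \ref{linear}. The functions $\log^+|G_v|$ are ultrametric only up to additive constants, and these will be removed by rescaling at a typical radius.

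Pass to a subsequence realizing the lower limit, which we call $\ell$. Fix $\tau>0$ and $0<\varepsilon<1$, and put $T_v(t)=\max\{1,\log M(e^t,G_v)\}$. Let $P_1\subset P_2\subset\cdots$ be finite sets which contain the given basis and exhaust $V\setminus\{0\}$. Let $s_{k,p}(t)$ be the least value of $\max_{v\in\mathcal V}T_v(t)$ over linearly independent $k$-element sets $\mathcal V\subset P_p$. Consider the countably many nonnegative quantities
$$
\xi_v=\log\frac{T_v(t+\tau+2)}{T_v(t-2)}\quad(v\ne0),\qquad
\zeta_p=\sum_k\frac1{\mu_k^2}\log\frac{s_{k,p}(t+\tau+1)}{s_{k,p}(t-1)},
$$
$$
\eta=\iint_{e^t<|w|<e^{t+\tau}}\codim Z(w)\,\frac{dA}{|w|^2}.
$$
Let $t$ be uniformly distributed in $[\varepsilon\log R+2,\log R-\tau-2]$. Along a subsequence, the joint law of these quantities converges weakly to a probability measure on the compact space $[0,\infty]^{\mathbb N}$. The functions $\log s_{k,p}$ are nondecreasing, and by (b) they lie between $0$ and $\mu_k\log R+O(1)$. The same holds for $\log T_v$ with $\mu_N$. Integrating the increments and using lower semicontinuity, we find for the limit measure
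\begin{equation}\label{means}
\mathbb E\,\xi_v<\infty,\qquad
\mathbb E\,\zeta_p\le\frac{(\tau+2)S}{1-\varepsilon},\qquad
\mathbb E\,\eta\le\frac{\tau\ell}{1-\varepsilon}.
\end{equation}

Take a point of the support at which all the $\xi_v$ are finite; almost every point is of this kind. We shall show that at this point
\begin{equation}\label{point}
\zeta_p\ge2S\tau-\eta/\pi-C\quad\text{for all large }p,
\end{equation}
where $C$ depends only on the $\mu_k$. The point is the limit of the values of our quantities along a sequence $(R_i,t_i)$ with $R_i\to\infty$. Put
$$
u_v^i(w)=\log^+|G_v^{R_i}(e^{t_i}w)|,\qquad a_v^i=T_v(t_i).
$$
By (a), $a_v^i/\log R_i\to\infty$ for $v\ne0$. For fixed $a,a'\in\mathbb Q$ we have $u^i_{av+a'v'}\le\max\{u_v^i,u_{v'}^i\}+O(1)$.

Pass to a subsequence along which all the ratios $a_v^i/a_{v'}^i$ converge in $[0,\infty]$. The sets $\{v:a_v^i=O(a_{v'}^i)\}$ are then subspaces, and they form a chain $0=V_0\subsetneq\dots\subsetneq V_m=V$. Put $d_l=\dim V_l$, and let $a_l^i=a_{v'}^i$ for some fixed $v'\in V_l\setminus V_{l-1}$.

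For $v\in V_l$ the functions $u_v^i/a_l^i$ are uniformly bounded in $|w|<e^{\tau+2}$, because $\xi_v<\infty$. By the compactness theorem for subharmonic functions and Hartogs' lemma \cite[Theorems 3.2.12, 3.2.13]{ho}, along a further subsequence they converge in $L^1_{\rm loc}$ and almost everywhere to subharmonic functions $U_v^l$, and their maxima on the smaller concentric circles converge too. The ultrametric inequality for the limits holds almost everywhere. Both of its sides are subharmonic, so it holds everywhere.

Since $U_v^l=0$ for $v\in V_{l-1}$, we obtain an ultrametric family on $V_l/V_{l-1}$. Let $s_k^l$ and $L^l$ be its characteristics. The finiteness of the $\xi_v$ gives $s_1^l(-1)>0$. For large $p$, for $t\in\{-1,\tau+1\}$ and for $d_{l-1}<k\le d_l$,
\begin{equation}\label{minima}
s_{k,p}(t_i+t)/a_l^i\to s^l_{k-d_{l-1}}(t).
\end{equation}
Indeed, an independent $k$-element set not contained in $V_l$ contributes a ratio tending to infinity. One contained in $V_l$ spans at least $k-d_{l-1}$ dimensions in the quotient. For large $p$, the set $P_p$ contains a basis of the preimage of a subspace realizing the right side of \eqref{minima}.

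We may assume that the areas of the sets $e^{-t_i}X_{R_i}$ have a finite sum. Then by (c) almost every $w$ has the following property: if a subspace $Z$ occurs infinitely often as $Z(e^{t_i}w)$, then $U_v^l(w)=0$ for all $l$ and all $v\in Z\cap V_l$. On each circle, $Z=V$ occurs infinitely often on a set of angular measure at least $c$. So the limit families have common zeros on almost every circle. Further, the codimensions of the images of $Z\cap V_l$ in $V_l/V_{l-1}$ add up to $\codim Z$. Since only finitely many subspaces $Z$ occur, Fatou's lemma gives
$$
\sum_l\int_0^\tau L^l\,dt\le\eta .
$$
Apply Lemma \ref{integ} to each quotient $V_l/V_{l-1}$, with the numbers $\mu_k$, $d_{l-1}<k\le d_l$. Adding the results and using \eqref{minima}, we get \eqref{point}.

By \eqref{means}, \eqref{point} and Fatou's lemma,
$$
\frac{(\tau+2)S}{1-\varepsilon}\ge2S\tau-\frac{\tau\ell}{\pi(1-\varepsilon)}-C .
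$$
Dividing by $\tau$ and letting $\tau\to\infty$ and $\varepsilon\to0$, we obtain $\ell\ge\pi S$. This completes the proof of Theorem \ref{linear}.

\end{document}
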